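# Long-range annihilation stabilizes an absorbing phase in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Dea, Bhattacharjee, Gopalakrishnan and Khemani studied diffusing particles that branch in pairs and annihilate with their nearest particle at a rate $r^{-\kappa}$. Their simulations on a chain indicated an absorbing phase and a line of transitions with $\kappa$-dependent exponents. Their mean-field theory, however, has no absorbing phase at nonzero branching for any $\kappa>0$. We prove that for every $0\le\kappa\le2$ and every dimension $d$, the model has both an active phase and an absorbing phase at nonzero branching. In the absorbing phase the density is at most $Ct^{-d/\kappa}$, because each particle keeps a bounded cloud of offspring. For $d\ge3$ we prove that such a cloud cannot exist at any $\kappa>2$. We then use a perturbative renormalization group to compute the critical exponents for $d\ge2$ to leading order in $\epsilon=2-\kappa$. They vary continuously, with $\nu_\perp\propto\epsilon^{-1/2}$, along a line that ends in a Kosterlitz–Thouless transition at $\kappa=2$.

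***Introduction–*** Branching and annihilating walks that conserve parity have an absorbing phase only in low dimensions. With local annihilation, Cardy and Täuber found that any amount of branching destroys this phase above $d_c\approx4/3$ [2]. Later work examined the expansion in the branching rate [3], Lévy flights [4], long-range biased hopping [5] and nonlocal reaction kernels [6]. Park and Deem treated power-law annihilation without branching [7].

O'Dea *et al.* [1] combined branching with annihilation between nearest particles at any distance. In $d=1$ they found numerically that the critical exponents move from the directed percolation (DP) to the parity-conserving (PC) values as $\kappa$ grows. They predicted the decay in the absorbing phase from scaling arguments without branching, noting that the immobile case had been treated rigorously by Burlatsky in 1990. They left open in which dimensions the phase survives branching, and how to compute the critical exponents.

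In this work we answer the first question rigorously for $\kappa\le2$: the phase survives in all dimensions. The mean-field prediction is therefore wrong however large $d$ is. We answer the second question near $\kappa=2$ in every $d\ge2$, where the transition occurs at weak branching. To our knowledge, neither a proof of the absorbing phase nor an analytic calculation of its critical exponents has been given for this model.

***Model and phase diagram–*** Finitely many particles live on $\mathbb Z^d$ or on a torus of side $L\ge5$, with at most one per site. Each particle has three moves.

- It annihilates with its nearest particle, at Euclidean distance $r$, at rate $w(r)=ar^{-\kappa}$. Ties are broken uniformly.
- At rate $b$ it picks two distinct neighboring sites uniformly, and fills them if both are empty.
- At rate $D$ it picks a neighboring site uniformly, and hops there if it is empty.

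This is the continuous-time form of the rule of Ref. [1], with $a=p_{\rm ann}$, $b=(1-p_{\rm ann})p_{\rm br}$ and $D=(1-p_{\rm ann})(1-p_{\rm br})$. We write $n(t)$ for the mean density on the torus. The *family* of a particle consists of the particle and its descendants, and $N_t$ is the number of members alive at time $t$.

**Theorem 1 (absorbing phase).** *Let $d\ge1$, and choose the unit of time so that $D\le1$. Suppose that $0\le\kappa<2$ and $a>0$, or that $\kappa=2$ and $a\ge A_d$, where $A_d$ depends only on $d$. There are $b_0,c,C>0$, depending only on $(d,\kappa,a)$, such that the following hold for all $b\le b_0$.*

*(i) Every family, in every initial configuration, satisfies $\mathbb E[N_t;\,N_t\ge2]\le Cb$ at all times.*

*(ii) On every torus, and from every state with an even number of particles,*
$$
n(t)\le\begin{cases}Ct^{-d/\kappa}&\kappa>0\\ Ce^{-ct}&\kappa=0.\end{cases}\tag{1}
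$$
*The mean time to absorption is at most $CL^\kappa$ for $\kappa>0$, and at most $C\log L$ for $\kappa=0$.*

*(iii) For $0<\kappa<2$ the exponent is optimal. For each large $t$ there is a periodic initial state with $n(t)\ge ct^{-d/\kappa}$ on arbitrarily large tori.*

After rescaling time, Theorem 1 covers every $\kappa\le2$ and every $p_{\rm br}$ when $p_{\rm ann}$ is close to $1$. For $\kappa<2$ it also covers every $p_{\rm ann}>0$ when $p_{\rm br}$ is small.

**Theorem 2 (active phase).** *Let $d\ge1$, $\kappa\ge0$ and $b,D>0$. If $a$ is small enough, the fully occupied initial state has $\inf_t\liminf_{L\to\infty}n(t)>0$.*

Thus, for any $0<p_{\rm br}<1$, increasing $p_{\rm ann}$ drives an absorbing state transition in every dimension and for every $\kappa\le2$. The next result shows that the threshold $\kappa=2$ in Theorem 1(i) is sharp.

**Theorem 3.** *Let $d\ge3$, $\kappa>2$ and $a,b,D>0$, and start from one particle on $\mathbb Z^d$. Then $\mathbb P(N_t=1)\to0$ or $\mathbb EN_t\to\infty$.*

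***Absorbing phase analytics–*** Mean-field theory treats offspring as new, uncorrelated particles. In fact, siblings of age $t$ are about $\sqrt t$ apart, so they annihilate at a rate of order $t^{-\kappa/2}$ in any dimension. For $\kappa\le2$ the time integral of this rate diverges. Branching then only dresses a particle with a short-lived cloud.

Two difficulties stand between this picture and a proof. Offspring branch again, and the process is not monotone. Also, other particles can bias which member of a cloud survives. This gives the dressed particle a drift, and ballistic separation would defeat the annihilation for $\kappa>1$.

We control the drift by noting that a particle at distance $\delta$ disturbs a cloud with probability $O(w(\delta))$. Its presence also kills the bare particle at rate at least $w(\delta)$, and that can happen only once. The accumulated bias is therefore small in *any* environment. This closes a loop: short-lived clouds make families diffusive, diffusive siblings annihilate quickly, and so clouds are short-lived. Appendix A turns the loop into an induction on time.

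***Transition analytics–*** This section is a perturbative renormalization group calculation and is not a proof. It makes the usual assumptions of a continuum limit and a flow that can be expanded in the couplings. We take $d\ge2$ and small $\epsilon=2-\kappa\ge0$.

Consider first three particles at $\kappa=2$ and $b=0$, and put $g=a/D$. Their relative coordinate $R\in\mathbb R^{2d}$ has $|R|^2=\sum_i|x_i-\bar x|^2$ and direction $\omega$. It evolves under
$$
\frac{D}{2d}\nabla_R^2-\frac{aV(\omega)}{|R|^2},\qquad V=|R|^2\sum_{i=1}^3r_i^{-2},
$$
where $r_i$ is the distance from particle $i$ to its nearest partner. Define $\theta(g)>0$ through the positive ground state $f$ on the unit sphere,
$$
(-\nabla_\omega^2+2dgV)f=4\theta(\theta+d-1)f.\tag{2}
$$
A triple born at short distance has time-integrated density proportional to the decaying zero mode $|R|^{2-2d-2\theta}f(\omega)$. It therefore spends a mean time proportional to $\ell^{2-2\theta}dl$ at sizes between $\ell=e^l$ and $e^{l+dl}$. Branching is marginal when $\theta=1$. This happens at a unique value $g_*\in(0,2/3]$ (Appendix D).

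Now absorb all triples smaller than $\ell$ into a dressed particle. Let $Z(l)$ be the fraction of time for which it is bare, and $D(l)$ its mean-square displacement per unit time. Let $\chi(l)\,dl$ be the time spent as a triple in the next shell, per unit time spent as one dressed particle. This is the dimensionless branching coupling.

Time in the shell contributes to the mean-square displacement of the eventual survivor at a rate $\zeta D(l)$. Appendix D shows that $\zeta=5/3-g_*$ at the marginal point. Absorbing the shell multiplies $Z$ by $1/(1+\chi\,dl)$ and $D$ by $(1+\zeta\chi\,dl)/(1+\chi\,dl)$, so
$$
\frac{d\ln Z}{dl}=-\chi,\qquad\frac{d\ln D}{dl}=(\zeta-1)\chi.\tag{3}
$$

The nearest-particle rule fixes the renormalization of the annihilation rate. A dressed particle can initiate an annihilation over a distance $r\gg\ell$ only while it is bare. Its target is left with an even cloud, which dies out. The long-range rate is thus $Zar^{-\kappa}$, and the running coupling is $g=Za\ell^\epsilon/D(l)$. Together with the shell time found above, this gives
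$$
\frac{d\ln g}{dl}=\epsilon-\zeta\chi,\qquad
\frac{d\ln\chi}{dl}=2-2\theta(g)+O(\chi,\epsilon).\tag{4}
$$
Branching into five or more particles is irrelevant near $g_*$, since larger groups avoid annihilation with a strictly larger exponent than triples.

Equation (4) has a fixed point at $g=g_*+O(\epsilon)$ and $\chi_*=\epsilon/\zeta+O(\epsilon^2)$. With $\Gamma=2g_*\theta'(g_*)>0$, its eigenvalues are $\pm\sqrt{\Gamma\epsilon}+O(\epsilon)$. There is one unstable direction, so this is a critical point.

The time scale is $\ell^2/D(l)$, which gives $z=\kappa+\chi_*$. A triple contains two extra particles, so a dressed particle contains $\ell^{2\chi_*}$ bare ones. The critical density is then $n\sim\ell^{2\chi_*-d}\sim t^{-\alpha_c}$, with $\alpha_c=(d-2\chi_*)/z$. Hence
$$
\begin{aligned}
\nu_\perp^{-1}&=\sqrt{\Gamma\epsilon}+O(\epsilon),\\
z&=2-\frac{2-3g_*}{5-3g_*}\,\epsilon+O(\epsilon^2),\\
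\alpha_c&=\frac d2+\frac{d(2-3g_*)-12}{4(5-3g_*)}\,\epsilon+O(\epsilon^2).
\end{aligned}\tag{5}
$$
The numbers $g_*$ and $\Gamma$ depend only on $d$, through Eq. (2). As $d\to\infty$ they tend to $2/3$ and $2$, so $\nu_\perp\simeq(2\epsilon)^{-1/2}$.

For bare rates with $a/D<g_*$, the critical trajectory stays at $\chi\lesssim\epsilon$, so the expansion applies all along it. Integrating Eq. (4) locates the transition at
$$
\ln\frac1{b_c}\simeq\frac2\epsilon\int_{a/D}^{g_*}[1-\theta(g)]\frac{dg}g.\tag{6}
$$

At $\epsilon=0$, put $u=\ln(g/g_*)$. The flow becomes $u'=-\zeta\chi$, $\chi'=-\Gamma u\chi$, which conserves $\chi-\Gamma u^2/2\zeta$. These are the Kosterlitz–Thouless equations. The absorbing phase is the fixed line $\chi=0$, $u>0$. On the active side the correlation length obeys $\ln\xi\propto|b-b_c|^{-1/2}$. The same flow structure is known from the inverse-square Ising chain [8] and from Kosterlitz's expansion around it [9].

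***Discussion–*** We have shown that the dimension above which weak branching destroys the absorbing phase is infinite for all $\kappa<2$. In $d\ge2$, the calculation above also gives the continuously varying exponents of Ref. [1] an analytic counterpart.

Several questions remain open. In $d=1$ one has $\theta\ge3/2$, so there is no weak-branching fixed point, and we have not derived the DP–PC interpolation on the chain. We have not proved that the transition is unique. The lower bound in Theorem 1(iii) uses sparse initial states, not the fully occupied one. Finally, Theorem 3 excludes a bounded cloud but does not prove a positive stationary density for $\kappa>2$.

## Appendices

Appendices A, B and C prove Theorems 1, 2 and 3. Appendix D derives the properties of the three-body problem used in the main text.

## Appendix A: The absorbing phase

### 1. Families and excursions

We take $\kappa\le2$, $D\le1$ and $b\le1/10$. Suprema run over $\mathbb Z^d$ and all tori, all finite configurations, and all choices of particles. Constants never depend on $b$, $L$, the configuration or the time horizon $T$.

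We realize hopping by stirring [10]: each bond exchanges its contents at rate $D/2d$. The unlabeled process is unchanged, and every labeled particle performs an unbiased walk. On a torus, displacements are computed by adding steps in $\mathbb Z^d$.

For a given family, let $\rho_t$ be the largest displacement of a living member from the founder's initial site. It is zero if the family is extinct. Call all other particles *outsiders*, and let $\delta_t$ be their distance from the family, with $w(\infty)=0$. We use three elementary facts.

First, a family with one member dies at rate at least $w(\delta_t)$. It dies at most once, so
$$
\mathbb E\int_0^\infty\mathbf 1\{N_t=1\}\,w(\delta_t)\,dt\le1.\tag{A1}
$$

Second, if $x$ is a nearest particle of both $y$ and $y'$, the directions from $x$ to $y$ and to $y'$ differ by at least $60^\circ$. So $x$ is a nearest particle of at most $3^d$ others. Each member therefore annihilates with an outsider at rate at most $(3^d+1)w(\delta_t)$.

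Third, the sum of $e^{\lambda|x|}$ over the members' displacements $x$ has drift at most $D(e^\lambda-1)+2be^\lambda$ times itself. For $\lambda=1$, the maximal inequality for supermartingales gives
$$
\mathbb P\Big(\sup_{u\le t}\rho_u\ge m\Big)\le e^{8t-m}.\tag{A2}
$$

A branching attempt by a family with one member starts an *excursion*. It ends when the family next has at most one member, and an aborted attempt has length zero. Let $\tau$ be the length, and put
$$
h(s)=\sup\mathbb P(\tau>s),\qquad q=8d+4.
$$
We will show that $h(s)\le C_1s^{-q}$ for all $s$.

### 2. Short excursions make families diffusive

**Lemma 1.** *Suppose that $h(s)\le C_0s^{-q}$ for $s\le T$. For small $b$ and all $t\le T$,*
$$
\mathbb E[N_t^4;\,N_t\ge2]\le Cb,\qquad\mathbb E\rho_t^2\le4(1+t).
$$
*Here $C$ and the threshold on $b$ depend only on $C_0,d,\kappa,a$.*

*Proof.* Start an excursion at time zero, and let $R_s$ be the largest displacement reached by time $s$. Applying (A2) to the three particles gives $\|R_s\|_p\le C_p(1+s)$. The hard-core constraint gives $N_s\le(2R_s+1)^d$. By Cauchy–Schwarz, for $s\le T$,
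$$
\mathbb E[N_s^4+R_{s+1}^2;\,\tau>s]\le C(1+s)^{4d}h(s)^{1/2}\le C(1+s)^{-2}.\tag{A3}
$$
Summing over integer $s$ gives $\mathbb ER_{\tau\wedge T}^2\le C$.

Return to a general family and fix $t\le T$. Excursions start at rate at most $b$. Integrating (A3) over the starting time of the excursion in progress at time $t$ proves the first claim. It also shows that the radius of that excursion has second moment at most $Cb$.

For each excursion, let $\xi$ be the displacement of the survivor if the excursion ends by time $t$ with one member, and let $\xi=0$ otherwise. Then $\mathbb E|\xi|^2\le C$. Let $\mu(u)$ be the mean of $\xi$ for an excursion started from the configuration at time $u$. We claim that
$$
|\mu(u)|^2\le Cw(\delta_u).\tag{A4}
$$

Let $\xi^0$ be the same displacement with all outsiders erased. It has mean zero by inversion symmetry. By Cauchy–Schwarz, it suffices to couple the two so that $\mathbb P(\xi\ne\xi^0)\le Cw(\delta)$, where $\delta=\delta_u$. This is trivial for $\delta\le8$, so assume $\delta>8$.

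Apply (A2) to the members and to the family of each outsider. Except with probability $Ce^{-\delta/10}$, for a time $\delta/100$ all members stay within $\delta/4$ of the starting site and all outsiders stay beyond $3\delta/4$. During this time no outsider blocks a branching, and every member's nearest particles are members until the excursion ends. The two excursions can then differ only if an outsider selects a member for annihilation. Hence
$$
\mathbb P(\xi\ne\xi^0)\le Ce^{-\delta/10}+C\delta^{-q}+3^dw(\delta/2)\,\mathbb E\!\int_0^{\tau\wedge T}\!N_s\,ds\le Cw(\delta).
$$
The middle term accounts for $\tau\wedge T>\delta/100$. The last step uses (A3) and $\delta^{-2}\le w(\delta)/a$. This proves (A4).

Let $Y$ be the sum of all the $\xi$ and of all hops made while $N=1$, up to time $t$. Then $\rho_t$ is at most $|Y|$ plus the radius of the excursion in progress.

The hops form a martingale with second moment at most $t$. If $u_i$ are the starting times of the excursions, then
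$$
\sum_i\xi_i=\sum_i\big(\xi_i-\mu(u_i)\big)+\Big(\sum_i\mu(u_i)-A\Big)+A,\qquad A=b\int_0^t\mathbf 1\{N_u=1\}\mu(u)\,du.
$$
The first two terms are martingale sums with second moments at most $Cbt$. By Cauchy–Schwarz, (A4) and (A1),
$$
\mathbb E|A|^2\le Cb^2t\;\mathbb E\int_0^t\mathbf 1\{N_u=1\}w(\delta_u)\,du\le Cb^2t.
$$
Thus $\|\rho_t\|_2\le\sqrt t+C\sqrt{b(1+t)}$, which proves the second claim. ∎

We will fix a number $\gamma\le10^{-3}$ that depends only on $d$. Let $\mathrm H(T)$ be the statement that all families satisfy
$$
\mathbb E[N_t^4;\,N_t\ge2]\le\gamma,\qquad\mathbb E\rho_t^2\le4(1+t)\qquad(t\le T).
$$

**Lemma 2.** *Under $\mathrm H(T)$, for $t\le T$ and $m>0$,*
$$
\mathbb P\big(\rho_t>m\sqrt{1+t}\,\big)\le3e^{-m/10^4}.
$$

*Proof.* Let $\phi(t,\lambda)=\sup\mathbb E\sum_xe^{\lambda|x|}$, where the sum is over the members' displacements. Each member founds a family of its own, so $\phi$ is submultiplicative in $t$.

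Put $\lambda_k=10^{-k-3}$. We show by induction that $\phi(t,\lambda_k)\le3$ for $t\le100^k\wedge T$. The drift bound before (A2) gives the case $k=0$.

For $y\ge0$ we have $e^{y/10}\le1+y+10^{-3}e^y$. This follows from convexity for $y\le8$, and from the last term for $y\ge8$. For $t\le100^k\wedge T$ we also have $\mathbb E[N_t\rho_t]\le4\cdot10^k$, by Cauchy–Schwarz. Therefore
$$
\phi(t,\lambda_{k+1})\le1.001+0.004+0.003<1.01.
$$
Since $1.01^{100}<3$, submultiplicativity completes the induction.

Given $t$, the least $k\ge0$ with $100^k\ge t$ has $\lambda_k\ge10^{-4}/\sqrt{1+t}$. Markov's inequality gives the claim. ∎

### 3. Two nearby families cannot both survive

Let $G(s,r)$ be the supremum of the probability that the families of two particles, initially at distance at most $r$, are both alive at time $s$. We mark quantities for the second family with a prime.

The tail in Lemma 2 does not involve $\gamma$. It provides $B=B(d)$ with
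$$
\big\|(1+(\rho_u+\rho'_u)/r)^{2q}\big\|_4\le B\qquad(r\ge1,\ u\le r^2\wedge T).
$$
Fix $\gamma\le10^{-3}$ so that $\sqrt2\,(3\gamma)^{1/4}B\le2^{-q}$. Then fix $M=M(d)$ so that Lemma 2 gives $\mathbb P(\rho_u>(M-1)r/2)\le\gamma/2$ in the same range. Define
$$
s(r)=\frac1{\gamma\,w(Mr)}=\frac{(Mr)^\kappa}{\gamma a}.
$$
There is $r_0\ge2$ such that $s(r)\le r^2$ for all $r\ge r_0$. For $\kappa<2$ this holds for any $a>0$. For $\kappa=2$ it holds if $a\ge A_d:=M^2/\gamma$.

**Lemma 3.** *Under $\mathrm H(T)$, for $r\ge r_0$,*
$$
G(s(r),r)\le3\gamma\ \text{ if }s(r)\le T,\qquad G(s,r)\le(2r^2/s)^q\ \text{ if }s\le T.
$$

*Proof.* Suppose that both families are alive at time $s(r)$. At each earlier time $u$, one of three things holds:

- $N_u\ge2$;
- one of $\rho_u,\rho'_u$ exceeds $(M-1)r/2$;
- $N_u=1$ and $\delta_u\le Mr$.

The first two have probability at most $\gamma$ each. By (A1), the probability of the third, averaged over $u\in[0,s(r)]$, is at most $1/[s(r)w(Mr)]=\gamma$. This proves the first bound.

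The second bound is trivial for $s\le2r^2$. We extend it by doubling $s$, for all $r\ge r_0$ at once. Let $s>2r^2$, and observe the two families at time $s(r)\le s/2$. If both survive to time $s$, then some pair of members, one from each, found families that both survive a further time $s/2$. There are $NN'$ such pairs, each at distance at most $r+\rho+\rho'$. The induction hypothesis gives
$$
G(s,r)\le(2r^2/s)^q\;2^q\sup\mathbb E\big[NN'(1+(\rho+\rho')/r)^{2q}\big].
$$
By Hölder's inequality, the expectation is at most
$$
\mathbb P(NN'>0)^{1/4}\,\|N\|_4\|N'\|_4\,B\le(3\gamma)^{1/4}\sqrt2\,B\le2^{-q}.\qquad∎
$$

### 4. Closing the induction

Assume $\mathrm H(T)$. An excursion begins with three particles at mutual distances at most $2$. Let $\sigma$ be the first time at which at most one of their three families is alive. By Lemma 3, for $s\le T$,
$$
\mathbb P(\sigma>s)\le k(s):=\min\{1,\,3(2r_0^2/s)^q\}.
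$$

Suppose that $\tau>s$ and $\sigma\le s/2$. The remaining family has at least two members throughout $[\sigma,s]$. It is therefore in an excursion of its own, which began before $\sigma$ and lasts longer than $s/2$. The three families start at most $3b\int_0^\infty k$ excursions on average before time $\sigma\wedge T$. By the strong Markov property,
$$
h(s)\le k(s/2)+3b\Big(\int_0^\infty k\Big)h(s/2)\qquad(s\le T).\tag{A5}
$$

Put $C_1=6(4r_0^2)^q$. The bound $h(s)\le C_1s^{-q}$ is trivial for $s\le1$. Suppose that it holds for $s\le T$. Since $h$ is nonincreasing, $h(s)\le2^qC_1s^{-q}$ for $s\le2T$.

Lemma 1 with $C_0=2^qC_1$ now gives $\mathrm H(2T)$ for $b\le b_0$, where $b_0$ does not depend on $T$. Decrease $b_0$ so that $3b_02^q\int k\le1/2$. Then (A5) gives $h(s)\le C_1s^{-q}$ for $s\le2T$.

By induction, the bound and Lemmas 1–3 hold at all times. In particular, Theorem 1(i) holds.

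### 5. Decay of the density

Divide the torus into at most $C(1+L/r)^d$ boxes of diameter at most $r$, where $r\ge r_0$. Pair the particles within each box, leaving at most one unpaired. After a time $s(r)$, the two families of a pair have mean total size at most $1+3\gamma+2\gamma\le4/3$. An unpaired particle has a family of mean size at most $2$. Hence
$$
n(t+s(r))\le\tfrac23n(t)+C(r^{-d}+L^{-d}).\tag{A6}
$$
Also $n(t')\le2n(t)$ for all $t'\ge t$.

Let $\kappa>0$, and apply (A6) successively with $r_j=r_0(4/3)^{j/d}$. After $j$ steps the density is at most $C(r_j^{-d}+L^{-d})$, and the elapsed time is at most $Cr_j^\kappa$. Thus
$$
n(t)\le C(t^{-d/\kappa}+L^{-d}).
$$

If the particle number is even and $r\ge r_0$ exceeds the diameter of the torus, all particles can be paired. The last term in (A6) is then absent. The mean particle number is at most $C$ at time $L^\kappa$, and afterwards it falls by a factor $2/3$ in every period of length $s(r)\le CL^\kappa$. This proves (ii) for $\kappa>0$. For $\kappa=0$ the time $s(r)$ does not depend on $r$, and the same contraction proves (ii) directly.

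For (iii), start from $\ell\mathbb Z^d$ on a torus whose side is a multiple of $2\ell$. A family keeps an odd size until a member annihilates with an outsider. This happens at rate at most $(3^d+1)N_uw(\delta_u)$.

Take the founder to be at the origin. We have $\delta_u\ge\ell/2$ unless this family has moved by more than $\ell/4$, or the family founded at some $y\ne0$ has moved by more than $|y|/4$. For $u\le\ell^\kappa$, Lemma 2 bounds the probability of these events by $C\exp(-c\ell^{1-\kappa/2})$. Hence $\mathbb E[N_uw(\delta_u)]\le C\ell^{-\kappa}$.

Each family therefore survives to time $c\ell^\kappa$ with probability at least $1/2$. So $n(t)\ge\ell^{-d}/2$ for $t\le c\ell^\kappa$, and choosing $\ell$ of order $t^{1/\kappa}$ proves (iii). ∎

## Appendix B: The active phase

We compare with oriented percolation, as is standard for branching annihilating walks [11].

First take $a=0$ on $\mathbb Z^d$. Fix a site $p$, and let $x$ be a particle closest to it. Put $F_y=e^{\lambda|y-p|}$ and $F=F_x$, with $0<\lambda\le1$.

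Only hops of $x$ can increase $F$. Hopping contributes a drift of at most $(D/2d)\sum_y(F_y-F)$, summed over the empty neighbors of $x$. Occupied neighbors have $F_y\ge F$. For large $|x-p|$, the sum over all neighbors is at most $C(\lambda^2+\lambda/|x-p|)F$.

Choose the axis along which $x-p$ is largest. Let $y_-$ and $y_+$ be the neighbors of $x$ on this axis, toward and away from $p$. Then $y_-$ is empty and $|F_{y_\pm}-F|\ge c\lambda F$. There are two cases.

- If $y_+$ is occupied, its term is missing from the hopping sum, which lowers the bound by $cD\lambda F$.
- If $y_+$ is empty, branching onto $\{y_-,y_+\}$ contributes a drift of at most $-cb\lambda F$.

For small $\lambda$ the total drift is therefore at most $-cF+C$. Thus $\mathbb EF(t)\le e^{-ct}F(0)+C$.

Let $B_i$ be the ball of radius $\ell$ around $i\ell e_1$, and put $T=2\lambda\ell/c$. If $B_i$ is occupied at time $0$, then $B_i$ and $B_{i+1}$ are both occupied at time $T$, except with probability $Ce^{-\lambda\ell}$.

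Now let $a>0$. Call $(i,k)$ *closed* if $B_i$ is occupied at time $kT$, but $B_i$ or $B_{i+1}$ is empty at time $(k+1)T$. Let $Q_i$ be the ball of radius $K\ell$ concentric with $B_i$. For a large fixed $K$, a time-ordered chain of hopping and branching attempts links the boundary of $Q_i$ to $B_i\cup B_{i+1}$ within time $T$ with probability $O(e^{-\ell})$.

A closed site requires one of two events:

1. such a chain occurs, or the $a=0$ dynamics confined to $Q_i$ fails to occupy both balls although $B_i$ was occupied;
2. a particle in $Q_i$ is annihilated.

Given the past, events of the first kind are independent for disjoint regions. Each has probability at most $\epsilon_1(\ell)$, which tends to zero as $\ell\to\infty$.

Annihilations touch a set of $j$ disjoint regions at total rate at most $(3^d+1)aj|Q_0|$, and each annihilation touches at most two of them. A Poisson tail bound shows that all $j$ are touched with probability at most $(Ca|Q_0|T)^{j/2}$. So $j$ sites at one level with disjoint regions are all closed with conditional probability at most
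$$
2^j\big[\epsilon_1^{j/2}+(Ca|Q_0|T)^{j/4}\big].
$$

Any set of sites at one level contains a fixed fraction with disjoint regions. Conditioning level by level, every finite set $S$ is entirely closed with probability at most $\epsilon_2^{|S|}$. We can make $\epsilon_2$ arbitrarily small by taking $\ell$ large and then $a$ small.

The contour argument for oriented percolation ([12], Sec. 10) uses only this bound. It shows that, for small $\epsilon_2$, each site is reached from level $0$ through sites that are not closed with probability at least $1/2$. For fixed $k$ and large $L$, this gives $n(kT)\ge1/(2|B_0|)$. The inequality $\dot n\ge-2an$ covers the intermediate times. ∎

## Appendix C: No bounded cloud for $\kappa>2$

Modulo translations, the process started from one particle is a nonexplosive Markov chain on a countable set. It is irreducible, because annihilations reduce any odd configuration to one particle.

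If the chain is not positive recurrent, then $\mathbb P(N_t=1)\to0$. If it is positive recurrent with infinite mean size, then $\mathbb EN_t\to\infty$ by Fatou's lemma. Suppose, for a contradiction, that it is positive recurrent with finite mean size.

Run three independent copies from sites at mutual distances at least $R$. Let
$$
\Psi_t=\sum(1+|x-y|)^{-\kappa},
$$
summed over pairs of particles from different copies. Couple their union to the true process started from the same three particles.

Hopping and branching can differ only at adjacent particles of different copies. The annihilation initiated by a particle can differ only if another copy supplies a nearest particle, at some distance $r$. The rates involved are then at most $w(r)$. So the coupling fails at rate at most $C\Psi_t$. For any $\eta>0$, it ever fails with probability at most
$$
\eta+\mathbb P\Big(C\int_0^\infty\Psi_t\,dt>\eta\Big).\tag{C1}
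$$

Let $\sigma_i(t)$ be the time that copy $i$ has spent as a single particle. Hops made during this time do not change its shape. They can be generated by an independent walk $S_i$ run for time $\sigma_i(t)$.

Fix $2<p<\min(\kappa,d)$. The bound $\mathbb P(S_i(\sigma)=x)\le C(1+\sigma)^{-d/2}$ gives
$$
\sup_v\mathbb E(1+|v+S_i(\sigma)|)^{-\kappa}\le C(1+\sigma)^{-p/2}.
$$
Conditional on everything except the three walks, the mean of $\Psi_t$ is therefore at most
$$
C\sum_{i<j}N^i_tN^j_t\,(1+\sigma_i(t))^{-p/2}.
$$
By the ergodic theorem, $\sigma_i(t)/t$ has a positive limit and $t^{-1}\int_0^tN^i_uN^j_u\,du$ has a finite limit. Since $p>2$, the bound is almost surely integrable in time.

For each fixed $t$, the conditional mean tends to zero as $R\to\infty$. Dominated convergence shows that $\int\Psi_t\,dt\to0$ in probability. Hence (C1) is less than $1$ for large $R$.

With positive probability, the three families then never interact. Each stays odd, so at least three particles remain forever. The starting state is reachable from one particle by a branching followed by hops. This contradicts recurrence. ∎

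## Appendix D: The three-body problem

**The marginal point.** Each $r_i^2$ is at most the mean square of the two sides that meet at particle $i$. Hence $\sum_ir_i^2\le3|R|^2$, and Cauchy–Schwarz gives $V\ge3$. The eigenvalue in Eq. (2) therefore increases strictly, and without bound, as $g$ grows.

For $d\ge2$ the eigenvalue tends to zero with $g$. For $d\ge3$ this follows from a constant trial function. For $d=2$, use the trial function $(\min_ir_i/|R|)^{\sqrt g}$. So $\theta(g_*)=1$ has a unique solution. In $d=1$ the collision points are absorbing for every $g>0$, and $\theta\ge3/2$.

**The displacement coefficient.** Write $\langle\cdot\rangle_f$ for the angular average with weight $f$. Integrating Eq. (2) over the sphere at $\theta=1$ gives
$$
g_*\langle V\rangle_f=2.
$$
In particular, $g_*\le2/3$.

The center of mass of a triple is independent of its shape, and contributes $D/3$ to the mean-square displacement per unit time. When a pair at distance $r_i$ annihilates, the survivor is offset from the center of mass by a vector $v_i$ with
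$$
|v_i|^2=\tfrac23|R|^2-\tfrac13r_i^2.
$$
These offsets contribute $\sum_ia|v_i|^2/r_i^2=a(\tfrac23V-1)$ per unit time. Triples in a shell have angular density $f$, so
$$
\zeta=\tfrac13+g_*\big(\tfrac23\langle V\rangle_f-1\big)=\tfrac53-g_*.
$$

**The slope.** The Hellmann–Feynman theorem applied to Eq. (2) gives
$$
\Gamma=2g_*\theta'(g_*)=\frac d{d+1}\,g_*\langle V\rangle_{f^2},
$$
where the average now has weight $f^2$. Positivity of the kinetic term and the constant trial function give
$$
3\le\langle V\rangle_{f^2}\le\frac2{g_*}\le\langle V\rangle_{\rm unif}.
$$
Under the uniform measure, each $|x_i-x_j|^2/2|R|^2$ has the $\mathrm{Beta}(d/2,d/2)$ distribution, which concentrates at $1/2$. Hence $\langle V\rangle_{\rm unif}\to3$ as $d\to\infty$, and so $g_*\to2/3$ and $\Gamma\to2$.
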